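# Beyond One Half: EFX and Nash Welfare for Subadditive Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study allocations of indivisible goods that assign every item, are approximately envy-free up to any item ($\alpha$-EFX), and retain a constant fraction of the maximum Nash welfare. For subadditive valuations, the best published fairness guarantee for complete allocations is $\alpha=1/2$, even with no welfare requirement. We prove that complete $\alpha$-EFX allocations exist up to $\alpha^\star\approx 0.5897$, the real root of $2\alpha^3+\alpha=1$. They can be chosen to retain more than a third of the maximum Nash welfare, and this fraction tends to $1-\alpha^\star\approx0.41$ as the number of agents grows. Given a reference allocation, the construction takes polynomial time, up to an arbitrarily small loss. If one item per bundle is exempt from the EFX test, the fairness factor rises to $\varphi-1\approx0.618$. In particular, complete $(\varphi-1)$-EF2X allocations exist for all subadditive valuations.

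## 1 Introduction

How fair can an allocation of indivisible goods be if no good may be discarded and little welfare may be lost? We consider this question for agents whose preferences have no complementarities.

**Resource allocation problems.** There are $n$ agents and $m$ items, and agent $i$ has value $v_i(S)$ for a set $S$ of items. The valuations are *subadditive*: a union of two sets is worth at most the sum of their values. This class contains the additive and the submodular valuations. An allocation gives disjoint bundles $X_1,\dots,X_n$ to the agents, and it is *complete* if the bundles cover all items.

**Fairness notions.** An allocation is $\alpha$-EFX [7, 16] if $v_i(X_i)\ge\alpha\, v_i(X_j-g)$ for all agents $i,j$ and all $g\in X_j$. The weaker notion of $\alpha$-EF2X asks for this inequality after any two items are removed from $X_j$.

Plaut and Roughgarden [16] showed that subadditive instances admit complete $1/2$-EFX allocations. Some loss is unavoidable: recent counterexamples rule out complete $\alpha$-EFX allocations for $\alpha>2^{-1/6}\approx0.891$ [1, 15].

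**Efficiency notions.** The Nash welfare of $X$ is $\mathrm{NW}(X)=\prod_i v_i(X_i)^{1/n}$. An allocation is $\beta$-MNW if its Nash welfare is at least $\beta$ times the maximum.

**Fairness vs efficiency trade-off.** The following is known for subadditive valuations.

- Feldman, Mauras and Ponitka [11], improving on Garg et al. [12], obtained complete allocations that are $\alpha$-EFX and $\frac1{1+\alpha}$-MNW for $\alpha\le1/2$. They also showed that this welfare factor cannot be exceeded for any $\alpha$.
- Barman and Suzuki [5] obtained partial allocations that are exactly EFX and $1/2$-MNW.

The range $\alpha>1/2$ is marked as open in [11]. We know of no published guarantee for complete allocations in this range.

### 1.1 Our Results

Let $\alpha^\star=0.58975\ldots$ be the real root of $2\alpha^3+\alpha=1$.

**Theorem 1.** *For every $1/2\le\alpha\le\alpha^\star$, every instance with subadditive valuations has a complete allocation that is $\alpha$-EFX and $(1-\alpha)(2\alpha)^{-2/n}$-MNW.*

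For $n\ge2$ the welfare factor is at least $(1-\alpha)/(2\alpha)>0.347$.

For additive valuations, the complete allocations of [11] reach $\alpha=\varphi-1\approx0.618$, where $\varphi$ is the golden ratio. Our second theorem reaches this factor for subadditive valuations, except for one item per bundle.

**Theorem 2.** *For every $1/2\le\alpha\le\varphi-1$, every instance with subadditive valuations has a complete $(1-\alpha)$-MNW allocation $Y$ and a set $E$ of items, at most one from each bundle, such that*
$$v_i(Y_i)\ge\alpha\, v_i(Y_j-g)\qquad\text{for all } i,j \text{ and all } g\in Y_j\setminus E.$$
*In particular, $Y$ is $\alpha$-EF2X.*

The completion procedure of [11] never lowers an agent's value. No procedure with this property can extend arbitrary EFX allocations beyond $1/2$.

**Theorem 3 (Impossibility).** *For every $1/2<\alpha\le1$ there is a subadditive instance with an envy-free partial allocation $Z$ such that nobody envies the set of unallocated items, and every complete $\alpha$-EFX allocation gives some agent less value than $Z$ does.*

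These results do not determine the optimal trade-off. The fairness factor remains open between $\alpha^\star$ and $2^{-1/6}$, and our welfare factors are below the upper bound $\frac{1}{1+\alpha}$. We also do not settle exact EFX for additive valuations.

**Computational remarks.** Theorem 1 has an efficient version, proved in Appendix A.

**Theorem 4.** *Let $1/2\le\alpha\le\alpha^\star$ and $0<\varepsilon<1/2$. Given a subadditive instance and any allocation $X$, one can find a complete $(\alpha-\varepsilon)$-EFX allocation $Y$ with*
$$\mathrm{NW}(Y)\ge(1-\varepsilon)(1-\alpha)(2\alpha)^{-2/n}\,\mathrm{NW}(X),$$
*using $\mathrm{poly}(n,m,1/\varepsilon)$ value queries and arithmetic operations.*

For submodular valuations, the algorithm of [12] supplies a $(1/4-\varepsilon)$-MNW allocation $X$. Theorem 4 turns it into a complete allocation that is $0.589$-EFX and $1/12$-MNW.

### 1.2 Our Techniques

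**Partial allocations.** We rescale the valuations and define the price of a set as its largest rescaled value. Every bundle is held by an agent who attains its price. Every bundle must also meet a reserve price, which is lower for single items than for larger bundles.

We start from a maximum-product matching with its dual weights. This normalization comes from Farhadi et al. [10] and is also used by Prakash HV [17]. We then repeatedly insert a minimal expensive set of unallocated items and restore the price conditions by a step of the Hungarian method [13].

Three further ingredients have precedents. Minimal envied sets come from Chaudhury et al. [9]. Drawing such sets from the bundles of a reference allocation follows Barman and Suzuki [5]. Our two reserve prices play a role similar to the size penalty of Amanatidis et al. [3].

**Complete allocations.** The envy-cycles procedure [14] can fail only because of agents who hold one cheap item. We treat the unallocated set as a vacant bundle, and let agents move into the vacancy at a bounded loss.

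- If the vacancy reaches a cheap item, we pair that item with another cheap item.
- If it moves but reaches no cheap item, the bundles it visits are worth little to all other agents, so they can absorb the unallocated set.
- If it cannot move, the cheap items can absorb the unallocated set.

Steps that lower values were previously used for additive valuations [2, 17].

For Theorem 2 we close a cycle of improving exchanges, as in [9]. Such a cycle may need several unallocated items. We obtain them by overfilling the cheap bundles and taking one spare item back from each.

### 1.3 Related Literature

**Additional literature on EFX.** For additive valuations, the factor $\varphi-1$ of [4, 10] was recently improved to $1/\sqrt2$ [17]. Approximate EF2X is known there with factor about $0.781$ [3]. For arbitrary monotone valuations, exact EFX can be achieved by leaving fewer than $n$ items unallocated [9].

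**Trade-offs in fair division.** Caragiannis, Gravin and Huang [6] first combined EFX with half of the maximum Nash welfare, for additive valuations and partial allocations. Chaudhury, Garg and Mehta [8] combined $1/2$-EFX, up to an arbitrarily small loss, with an $O(n)$ welfare approximation for subadditive valuations. Constant welfare factors followed in [12, 11, 5].

## 2 Model and Preliminaries

### 2.1 Our Model

The agents are $[n]$ and the items are $[m]$. Each $v_i:2^{[m]}\to\mathbb R_{\ge0}$ is monotone, has $v_i(\emptyset)=0$, and satisfies $v_i(S\cup T)\le v_i(S)+v_i(T)$. We abbreviate $v_i(\{g\})$, $S\cup\{g\}$ and $S\setminus\{g\}$ to $v_i(g)$, $S+g$ and $S-g$. A *trim* of $S$ is a set $S-g$ with $g\in S$. Multiplying a valuation by a positive constant affects neither $\alpha$-EFX nor $\beta$-MNW.

An instance is *regular* if the agents can be matched to distinct items that they value positively. By subadditivity, a bundle of positive value contains an item of positive value. Hence the maximum Nash welfare of a non-regular instance is zero.

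**Lemma 2.1.** *It suffices to prove Theorems 1 and 2 for regular instances.*

*Proof.* In a non-regular instance only fairness needs proof. If $m<n$, give the items to distinct agents. Otherwise the valuations $v_i(S)+\eta|S|$ form a regular subadditive instance for every $\eta>0$. There are finitely many allocations and sets $E$, so one choice works for a sequence $\eta\to0$. The fairness inequalities pass to the limit. ∎

### 2.2 From Partial Allocations to Complete Allocations

The envy-cycles procedure preserves approximate EFX when the unallocated items are small for all agents [11]. We need a version that tolerates one exceptional agent.

**Lemma 2.2.** *Let $\gamma\ge0$ and $0<\rho\le1/(1+\gamma)$. Let $A$ be a nonempty set of agents whose bundles $(Z_i)_{i\in A}$ are $\rho$-EFX among $A$, and let $U$ be a set of further items. Suppose that $v_i(g)\le\gamma\, v_i(Z_i)$ for all $g\in U$ and all $i\in A$, except possibly one agent. Then $U\cup\bigcup_{i\in A}Z_i$ has a partition $(Y_i)_{i\in A}$ such that*

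1. *$Y$ is $\rho$-EFX among $A$;*
2. *$v_i(Y_i)\ge v_i(Z_i)$ for all $i\in A$;*
3. *each $Y_i$ is contained in $Z_j\cup U$ for some $j\in A$.*

*Proof.* Let $c$ be the exceptional agent, or any agent of $A$ if there is none. We start with $Y=Z$ and add the items of $U$ one at a time, maintaining properties 1–3.

Before adding an item $g$, rotate bundles along envy cycles within $A$ until none remains. This keeps the collection of bundles and lowers no value. Then follow envy edges backwards from $c$ to an agent $s$ whom nobody in $A$ envies, and let $B=Y_s+g$. For every $i\in A\setminus\{c\}$,
$$v_i(B)\le v_i(Y_s)+v_i(g)\le(1+\gamma)\,v_i(Y_i).$$

If $s=c$ or $c$ does not envy $B$, give $B$ to $s$. Otherwise give $B$ to $c$, and let every other agent on the envy path from $s$ to $c$ take her successor's bundle. In both cases no value decreases, $B$ is the only new bundle, and $c$ does not envy $B$ afterwards. ∎

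## 3 Subadditive Valuations

Throughout this section the instance is regular. Section 3.1 constructs a partial allocation supported by prices. Section 3.2 completes it to prove Theorem 1, and Section 3.3 completes it differently to prove Theorem 2.

### 3.1 Partial Allocations

Fix $0<\sigma\le1\le\tau$. The existence results use $\tau=1$. Larger values of $\tau$ serve only to bound the running time.

Given positive weights $\lambda_1,\dots,\lambda_n$, write $w_i=\lambda_iv_i$. Define the *price* of a set and the *reserve price* of a nonempty set by
$$p(S)=\max_{i\in[n]} w_i(S),\qquad r(S)=\begin{cases}\sigma&\text{if }|S|=1,\\ 1&\text{if }|S|\ge2.\end{cases}$$
Agent $i$ *attains* the price of $S$ if $w_i(S)=p(S)$.

**Definition 3.1 (Priced allocation).** An allocation $Z$ with nonempty bundles, together with weights $\lambda$, is *priced* if:

- **(P1)** $w_i(Z_i)=p(Z_i)\ge r(Z_i)$ for every agent $i$;
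- **(P2)** every trim of every bundle has price at most $\tau$;
- **(P3)** $p(g)\le\sigma$ for every item $g$ such that $\{g\}$ is not a bundle.

We write $p_i=w_i(Z_i)$, and $U$ denotes the set of unallocated items. The main result of this subsection is the following.

**Lemma 3.2.** *For every complete allocation $X$ there is a priced allocation with $p(U)\le\tau$ and*
$$\prod_{i\in[n]} w_i(X_i)\le\tau^n\prod_{i\in[n]}(1+p_i).\tag{1}$$

We first need a starting point.

**Claim 3.3.** *There is a priced allocation in which every bundle is a singleton.*

*Proof.* Match the agents to items so as to maximize $\sum_i\log v_i(a_i)$, using only pairs of positive value. By assignment duality there are real numbers $y_i$ and $z_g\ge0$ such that $y_i+z_g\ge\log v_i(g)$ on all these pairs. Equality holds on matched pairs, and $z_g=0$ on unmatched items.

Set $\lambda_i=\sigma e^{-y_i}$. Then $p(g)\le\sigma e^{z_g}$ for every item $g$, and $w_i(a_i)=\sigma e^{z_{a_i}}\ge\sigma$. This gives (P1) and (P3). All trims are empty, so (P2) holds. ∎

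Algorithm 1 offers one additional set to the agents and discards one of the resulting $n+1$ sets.

> **Algorithm 1** Insert$(S)$.
>
> **Input** A priced allocation, and $S\subseteq U$ with $p(S)>\tau$ whose trims have price at most $\tau$.
>
> 1. $I\gets\emptyset$ and $\mathcal R\gets\{S\}$.
> 2. While $p(B)>r(B)$ for all $B\in\mathcal R$:
>    - If some $i\notin I$ attains the price of some $B\in\mathcal R$, add $i$ to $I$, add $Z_i$ to $\mathcal R$, and set $\mathrm{next}(i)\gets B$.
>    - Otherwise multiply $\lambda_i$, for every $i\in I$, by
>    $$t=\max_{B\in\mathcal R}\frac{\max\big(\{r(B)\}\cup\{w_j(B):j\notin I\}\big)}{p(B)}.$$
> 3. Choose $D\in\mathcal R$ with $p(D)=r(D)$ and *discard* it, leaving its items unallocated.
> 4. If $D=Z_i$, move $i$ to $\mathrm{next}(i)$. Move each displaced agent in the same way, until $S$ is taken.

**Claim 3.4.** *Algorithm 1 stops after at most $2n+1$ iterations, raises no weight, and returns a priced allocation. Moreover, $|S|\ge2$, and the discarded set has price at most $1$.*

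*Proof.* Since $p(S)>\tau\ge\sigma$, property (P3) gives $|S|\ge2$. We show that the loop maintains three facts:

- each of the $n+1$ sets has price at least its reserve price;
- every agent attains the price of her bundle;
- every $i\in I$ attains the price of $\mathrm{next}(i)$.

Only a scaling step could break them. In such a step the prices of the sets in $\mathcal R$ exceed their reserve prices and are attained only by agents of $I$. Thus $0<t<1$. By the choice of $t$, each $B\in\mathcal R$ has new price exactly $t\,p(B)\ge r(B)$. The agents of $I$ who attained its price still do. A bundle outside $\mathcal R$ belongs to an agent outside $I$, whose weight is unchanged while no weight rises. She therefore still attains its price, which is unchanged.

After a scaling step, either the loop ends or a new agent joins $I$. This gives the iteration bound.

The set $\mathrm{next}(i)$ enters $\mathcal R$ before $Z_i$ does, so the moves in step 4 end at $S$. The three facts then give (P1). Prices never rise, which gives (P2). The only new item to which (P3) can apply is that of a discarded singleton, and its price is $\sigma$. ∎

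> **Algorithm 2** Subadditive valuations.
>
> **Input** A complete allocation $X$.
>
> 1. Start from the priced allocation of Claim 3.3.
> 2. While $p(U\cap X_j)>\tau$ for some $j$, insert an inclusion-minimal $S\subseteq U\cap X_j$ with $p(S)>\tau$.
> 3. While $p(U)>\tau$, insert an inclusion-minimal $S\subseteq U$ with $p(S)>\tau$.

*Proof of Lemma 3.2.* Run Algorithm 2. Once a set has been inserted, it remains a bundle or has price at most $1$. Hence no set is inserted twice, and the algorithm terminates. Its output $Z$ is priced and has $p(U)\le\tau$.

It remains to prove (1). All prices below refer to the final weights. Let $\mathcal B$ be the collection of $n$ bundles at the end of step 2. Each member of $\mathcal B$ lies inside exactly one $X_j$. The part of $X_j$ not covered by $\mathcal B$ has price at most $\tau$, since prices never rise. By subadditivity,
$$w_j(X_j)\le\tau+\sum_{B\in\mathcal B,\,B\subseteq X_j}p(B)\le\tau\prod_{B\in\mathcal B,\,B\subseteq X_j}\big(1+p(B)\big).$$
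Multiplying over $j$ gives $\prod_jw_j(X_j)\le\tau^n\prod_{B\in\mathcal B}(1+p(B))$.

A member of $\mathcal B$ that is missing from $Z$ was discarded, so its price is at most $1$. A bundle of $Z$ that is missing from $\mathcal B$ was inserted, so it has at least two items and price at least $1$. There are equally many sets of the two kinds. Therefore $\prod_{B\in\mathcal B}(1+p(B))\le\prod_i(1+p_i)$. ∎

For $\sigma=\tau=1$, the allocation $Z$ is EFX and (1) shows that it is $1/2$-MNW. This recovers the theorem of Barman and Suzuki [5].

### 3.2 Complete Allocations

Fix $1/2\le\alpha\le\alpha^\star$ and set $\sigma=(1-\alpha)/\alpha$. Then
$$1+\sigma=\frac1\alpha\qquad\text{and}\qquad\alpha\le2\alpha^2\le\sigma\le\frac1{2\alpha}\le1.\tag{2}$$
The inequality $2\alpha^2\le\sigma$ is exactly the condition $\alpha\le\alpha^\star$.

The key lemma is the following.

**Lemma 3.5.** *For every priced allocation $Z$ with $p(U)\le\tau$ there is a complete $(\alpha/\tau)$-EFX allocation $Y$ with*
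$$\prod_{i\in[n]} w_i(Y_i)\ge\frac{(1-\alpha)^n}{(2\alpha)^2}\prod_{i\in[n]}(1+p_i).\tag{3}$$

The weights are fixed from now on. Call agent $i$ *poor* if $p_i<1$ and *rich* otherwise. Call a set *safe* if all its trims have price at most $\tau$. We use three observations.

- **(O1)** By (P1), a poor agent holds a single item of price less than $1$.
- **(O2)** By (P3), $w_i(g)\le\sigma p_i$ for every rich agent $i$ and every $g\in U$.
- **(O3)** An agent whose bundle has $w_i$-value at least $\alpha$ satisfies the $(\alpha/\tau)$-EFX condition towards every safe set. The set $U$ and all bundles of $Z$ are safe, and $p_i\ge\sigma\ge\alpha$ for every $i$.

**Definition 3.6 (Accepting).** Agent $i$ *accepts* a bundle $Z_j$ if $w_i(Z_j)\ge p_i/(2\alpha)$. A poor agent accepts $U$ if $w_i(U)\ge p_i/(2\alpha)$, and a rich agent accepts $U$ if $w_i(U)\ge\sigma p_i$.

An *accepting sequence* is a sequence of agents $i_1,\dots,i_k$ in which $i_1$ accepts $U$ and each $i_{t+1}$ accepts $Z_{i_t}$. Let $A$ be the set of agents that appear in some accepting sequence.

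By (2), every $S\in\{U,Z_1,\dots,Z_n\}$ satisfies
$$w_i(S)\ge\alpha\ \text{ if } i \text{ accepts } S,\qquad w_i(S)<\frac{p_i}{2\alpha}\ \text{ otherwise}.\tag{4}$$

*Proof of Lemma 3.5.* Since $p_i\ge\sigma$ and $\sigma/(1+\sigma)=1-\alpha$, every agent satisfies
$$p_i\ge(1-\alpha)(1+p_i).\tag{5}$$
Thus (3) holds whenever no agent's value decreases. Values decrease only in Case 2 below.

**Case 1: at most one agent is poor.** By (O2) and (O3), Lemma 2.2 applies to the set of all agents, with $\gamma=\sigma$ and $\rho=\alpha/\tau$.

In the remaining cases we assume that at least two agents are poor.

**Case 2: $A$ contains a poor agent.** Take a shortest accepting sequence $i_1,\dots,i_k$ that ends in a poor agent. Its agents are distinct, and all but $i_k$ are rich. Let $d\ne i_k$ be another poor agent, and set
$$Y_{i_1}=U,\qquad Y_{i_t}=Z_{i_{t-1}}\quad(2\le t\le k),\qquad Y_d=Z_d\cup Z_{i_k}.$$
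All other agents keep their bundles, so $Y$ is complete.

By (O1), $Y_d$ consists of two items of price less than $1$, so it is safe. Thus all bundles of $Y$ are safe. By (4), every agent has value at least $\alpha$. Hence $Y$ is $(\alpha/\tau)$-EFX by (O3).

For the welfare bound, agents outside the sequence are covered by (5). An interior agent $i$ of the sequence is rich. Since $4\alpha(1-\alpha)\le1$, she has
$$w_i(Y_i)\ge\frac{p_i}{2\alpha}\ge\frac{1+p_i}{4\alpha}\ge(1-\alpha)(1+p_i).$$
The last agent receives at least $p_i/(2\alpha)$. If $k>1$, the first agent is rich and receives at least $\sigma p_i\ge\sigma(1+p_i)/2$. Each of these two amounts is at least $(1-\alpha)(1+p_i)/(2\alpha)$. This proves (3).

**Case 3: $A$ is nonempty and contains only rich agents.** Distribute $U$ among $A$ by Lemma 2.2, with $\gamma=\sigma$ and $\rho=\alpha/\tau$. The other agents keep their bundles.

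Comparisons within $A$ hold by the lemma. Comparisons towards the bundles of agents outside $A$ hold by (O3). It remains to consider an agent $i\notin A$ and a bundle $B$ held by an agent of $A$. We have $B\subseteq Z_j\cup U$ for some $j\in A$. Agent $i$ accepts neither $Z_j$ nor $U$, so (4) gives
$$w_i(B)\le w_i(Z_j)+w_i(U)<p_i/\alpha.$$

**Case 4: $A$ is empty.** We distribute $U$ among the poor agents. Write $Z_j=\{a_j\}$ for each poor agent $j$. Initially all poor agents are *active*. We repeat the following round.

Go through the active agents $j$ in any order. Among the items of $U$ not yet allocated or chosen, choose an inclusion-minimal set $Q_j$ such that
$$w_i(Q_j+a_j)>p_i/\alpha$$
for some active agent $i$. Call one such agent $c(j)$.

- If for some $j$ no such set exists, let $Q_j$ consist of all remaining items, and let the sets of the later agents be empty. Give every active agent $k$ the bundle $Q_k+a_k$ and stop.
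- Otherwise the map $c$ has a cycle, possibly a loop. For every $j$ on this cycle, give $Q_j+a_j$ to $c(j)$. The agents of the cycle become inactive, and the other sets $Q_j$ are returned.

If no active agent remains, add the leftover items to the bundle of any poor agent.

The resulting allocation is complete and lowers no value. Comparisons towards rich agents hold by (O3). So let $B=Q+a_j$, with $Q\subseteq U$, be the final bundle of a poor agent. Recall that $p(a_j)<1$ and that nobody accepts $U$.

- If $i$ is rich, then $w_i(B)<1+\sigma p_i\le p_i/\alpha$.
- If $i$ is poor and inactive, then $w_i(B)<1+p_i/(2\alpha)<2$. Her own value exceeds $p_i/\alpha\ge\sigma/\alpha\ge2\alpha$.
- If $i$ is active at the end, then she was active when $B$ was formed. For $g\in Q$, the choice of $Q$ gives $w_i(B-g)\le p_i/\alpha$. Also $w_i(B-a_j)\le w_i(U)<p_i/(2\alpha)$.

In each case $i$ satisfies the $\alpha$-EFX condition towards $B$. ∎

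The main theorem follows from the two lemmas.

*Proof of Theorem 1.* By monotonicity, some complete allocation $X$ maximizes Nash welfare. Apply Lemma 3.2 with $\tau=1$, and then Lemma 3.5. The resulting allocation $Y$ is complete and $\alpha$-EFX. By (1) and (3),
$$\prod_i w_i(Y_i)\ge(1-\alpha)^n(2\alpha)^{-2}\prod_i w_i(X_i).$$
Cancel the weights and take $n$-th roots. ∎

### 3.3 Complete Allocations with Exempt Items

Fix $1/2\le\alpha\le\varphi-1$, and set $\sigma=(1-\alpha)/\alpha$ and $\tau=1$. Now $\alpha\le\sigma\le1$. Apply Lemma 3.2 to a complete allocation of maximum Nash welfare, and fix the resulting allocation $Z$ and its weights.

Let $E$ be the set of items that form singleton bundles of $Z$. By (P3), every item outside $E$ has price at most $\sigma$.

**Definition 3.7 (Valid allocation).** An allocation $Y$ is *valid* if:

- **(V1)** $w_i(Y_i)\ge p_i$ for all $i$;
- **(V2)** the items of $E$ are all allocated and lie in distinct bundles;
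- **(V3)** $w_i(Y_i)\ge\alpha\, w_i(Y_j-g)$ for all $i,j$ and all $g\in Y_j\setminus E$.

**Lemma 3.8.** *There is a complete valid allocation.*

*Proof.* Suppose not. Consider the valid allocations $Y$ in which $Y_i=Z_i$ whenever $w_i(Y_i)<1$. The allocation $Z$ is one of them, by (P2) and $p_i\ge\sigma\ge\alpha$. Choose one that maximizes $\sum_iw_i(Y_i)$ and, subject to this, the number of allocated items.

Write $u_i=w_i(Y_i)$. In this proof, $i$ is *poor* if $u_i<1$ and *rich* otherwise. Agent $i$ *covets* a set $S$ if $w_i(S)>u_i/\alpha$. Since $u_i\ge\alpha$, an agent who receives a set she covets is rich afterwards.

We first establish two facts.

*(a) Let $s$ be a rich agent whom no rich agent envies, and let $x$ be unallocated. Then no rich agent covets $Y_s+x$, but some poor agent does.*

For rich $i$ we have $w_i(Y_s+x)\le u_i+\sigma\le u_i/\alpha$. If no poor agent coveted $Y_s+x$ either, adding $x$ to $Y_s$ would contradict the choice of $Y$.

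*(b) There are disjoint sets $Q_j$ of unallocated items, one for each poor agent $j$, such that $Q_j$ is inclusion-minimal subject to $Y_j\cup Q_j$ being coveted by some agent $c(j)$.*

Choose these sets one after another. If this fails for some $j$, give $j$ all remaining items and give the earlier agents their sets. The result is complete and valid, contrary to our assumption. Note that each $Q_j$ is nonempty, because $p(Y_j)<1$.

By the choice of $Y$, there is no envy cycle among the rich agents. Since $Y$ is incomplete, (a) implies that some agent is poor. Starting from a poor agent, we build a walk on the agents. At each agent $j$ we define a set $T_j$ and pass to an agent who strictly prefers $T_j$ to her own bundle.

1. If $j$ and $c(j)$ are both poor, let $T_j=Y_j\cup Q_j$ and pass to $c(j)$.
2. If $j$ is poor and $k=c(j)$ is rich, set aside one *spare* item $x\in Q_j$. Let $T_j=Y_j\cup(Q_j-x)$ and pass to $k$. Indeed, $w_k(T_j)>u_k/\alpha-\sigma\ge u_k$.
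3. If $j$ is rich and some rich agent envies her, let $T_j=Y_j$ and pass to that agent.
4. If $j$ is rich and no rich agent envies her, let $x$ be the latest spare item. Among the coveted subsets of $Y_j+x$ that contain $Y_j\cap E$, let $T_j$ be inclusion-minimal. Pass to an agent who covets it. By (a), such a set exists and this agent is poor.

The walk enters the rich agents only by rule 2 and leaves them whenever rule 4 applies. So every application of rule 4 has its own spare item.

Stop at the first repeated agent. The sets $T_j$ defined so far are pairwise disjoint. On the resulting cycle, give each $T_j$ to the agent after $j$, and leave all other agents unchanged.

Every agent on the cycle strictly gains. Each is rich afterwards, because a poor agent receives only a set that she covets. Property (V2) holds because $T_j\cap E=Y_j\cap E$. Property (V3) holds because each $T_j$ is either an old bundle, or a set that nobody covets once any item outside $E$ is removed. This contradicts the choice of $Y$. ∎

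*Proof of Theorem 2.* Take the allocation of Lemma 3.8. Properties (V2) and (V3) give the fairness guarantee. By (V1) and $p_i\ge\sigma$, we have $w_i(Y_i)\ge(1-\alpha)(1+p_i)$, so (1) gives the welfare guarantee. Among any two items of a bundle, at least one lies outside $E$. Hence the allocation is $\alpha$-EF2X. ∎

## 4 Impossibility Results

*Proof of Theorem 3.* Choose $q$ with $1/(2\alpha)<q<1$. There are two agents and five items $a_1,h_1,a_2,h_2,g$. For $i\in\{1,2\}$ let
$$v_i(S)=\max\Big\{\tfrac12\,|S\cap\{a_i,h_i\}|,\ \ q\,|S\cap\{a_{3-i},g\}|\Big\}.$$
These valuations are maxima of additive functions, so they are subadditive.

Let $Z_i=\{a_i,h_i\}$. Each agent values her own bundle at $1$. She values both the other bundle and the unallocated set $\{g\}$ at $q<1$.

Let $Y$ be a complete allocation in which both agents have value at least $1$. Then each $Y_i$ contains $\{a_i,h_i\}$ or $\{a_{3-i},g\}$. If one agent holds her second pair, the other agent can hold neither of her pairs. So $Y_i\supseteq Z_i$ for both agents.

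By symmetry, assume that $g\in Y_1$. Then
$$v_2(Y_2)=1<2\alpha q=\alpha\,v_2(Y_1-h_1),$$
so $Y$ is not $\alpha$-EFX. ∎

## A Computational Remarks

We first bound the length of Algorithm 2.

**Lemma A.1.** *If $\tau>1$, Algorithm 2 makes at most $n(n+1)^2(1+\log_\tau m)$ insertions.*

*Proof.* Let $L$ be the set of items that do not form singleton bundles. No singleton is ever inserted, so $L$ changes at most $n$ times. This divides the insertions into at most $n+1$ epochs, according to the value of $L$ when each insertion begins.

Charge the insertion of $S$ to an agent $i$ who has $w_i(S)>\tau$ at its start. By (P3) and subadditivity, at that moment
$$\tau<w_i(L)\le m.$$

Consider $n+1$ consecutive insertions charged to $i$. Their sets are distinct and at most $n$ of them can be bundles. So one has been discarded by the time the last insertion ends. Its $w_i$-value has fallen from above $\tau$ to at most $1$, and hence $\lambda_i$ has fallen by a factor greater than $\tau$.

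Therefore at most $(n+1)(1+\log_\tau m)$ insertions are charged to each agent in each epoch. ∎

*Proof of Theorem 4.* Set $\tau=1+\varepsilon/2$, and extend $X$ arbitrarily to a complete allocation.

Suppose first that the instance is regular. Lemmas 3.2 and 3.5 give a complete $(\alpha/\tau)$-EFX allocation with Nash welfare at least $\tau^{-1}(1-\alpha)(2\alpha)^{-2/n}\,\mathrm{NW}(X)$. Every step takes polynomial time:

- The matching and weights of Claim 3.3 are found by the Hungarian method, run multiplicatively.
- Lemma A.1 and Claim 3.4 bound the work in Algorithm 2.
- By monotonicity, each minimal set is found by one pass of deletions.
- The set $A$ and a shortest accepting sequence are found by breadth-first search.
- Each rotation in Lemma 2.2 reduces the number of envy edges, and Case 4 has at most $n$ rounds.

Now suppose that the instance is not regular, so $\mathrm{NW}(X)=0$. If $m<n$, give the items to distinct agents. If all values are zero, any complete allocation works.

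Otherwise let $\mu$ be the smallest positive value of a single item. Run the algorithm on the regular instance $v_i(S)+\eta|S|$ with $\eta=\varepsilon\mu/(2m)$, and let $Y$ be its output. Any trim $T$ of a bundle of $Y$ with $v_i(T)>0$ has $v_i(T)\ge\mu$. Therefore
$$v_i(Y_i)\ge\frac{\alpha}{\tau}\,v_i(T)-m\eta\ge\Big(\frac\alpha\tau-\frac\varepsilon2\Big)v_i(T)\ge(\alpha-\varepsilon)\,v_i(T).\qquad∎$$
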